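\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[lem]{Remark}
\numberwithin{equation}{section}
\newcommand{\OO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\sS}{\mathscr S}
\newcommand{\sN}{\mathscr N}
\newcommand{\sU}{\mathscr U}
\newcommand{\sI}{\mathscr I}
\newcommand{\fa}{\mathfrak a}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\bF}{\mathbf F}
\newcommand{\tW}{\widetilde W}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\hh}{h}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\coker}{coker}
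\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Instanton moduli on cubic threefolds]{Reducibility of instanton moduli spaces\\ on cubic threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be any smooth complex cubic threefold. We show that the moduli
space of rank-$2$ instanton bundles of charge $k$ on $X$ is reducible
for all large $k$. Its number of irreducible components tends to
infinity, and one of them has dimension at least $ck^{3/2}$, whereas
the expected dimension is $4k-3$. This disproves the irreducibility
conjecture suggested by Faenzi for general Fano threefolds of Picard
number one. The new instantons come from a monad built out of three
Higgs fields on a conic bundle birational to $X$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $X\subset\p^4$ be a smooth complex cubic threefold with hyperplane
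class $H$, so that $K_X=-2H$. Following Faenzi \cite{Fae} and Kuznetsov
\cite{Kuz12}, a \emph{$k$-instanton} on $X$ is a stable rank-$2$ bundle
$E$ with:
\[
c_1(E)=0,\qquad c_2(E)\cdot H=k,\qquad \HH^1(X,E(-1))=0.
\]
We write $\MI_X(k)$ for their moduli space. For each $k\ge2$ it has a
generically smooth component of dimension $4k-3$, by
\cite[Theorem 3.1]{Fae}.

In the introduction of \cite{Fae}, Faenzi suggests the conjecture that
instanton moduli spaces are smooth and irreducible on a Fano threefold
of Picard number one which is general in its family. The model for this
is the classical problem on $\p^3$, treated in \cite{JV,Tik}. The
exceptions listed in \cite{Fae} are special threefolds of index one in
low charge and, conjecturally, the quadric. On the cubic, $\MI_X(2)$ is
smooth and irreducible by \cite{MT,Dru}, and so are the Bridgeland
moduli spaces of primitive class in the Kuznetsov component, by
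\cite{LLPZ}. For arbitrary charge, the number and the dimension of the
components are listed as open problems in \cite{CF}. Our main result is
the following.

\begin{THM}\label{A}
Let $X$ be a smooth cubic threefold. There is a constant $c>0$ such
that, for all large $k$, the space $\MI_X(k)$ has an irreducible
component of dimension at least $ck^{3/2}$. In particular $\MI_X(k)$ is
reducible and not equidimensional. Moreover, its number of irreducible
components tends to infinity with $k$.
\end{THM}

So the conjecture fails on every member of a family of irrational Fano
threefolds with moduli, in every large charge. We deduce Theorem
\ref{A} from a more precise statement.

\begin{THM}\label{B}
There are constants $a_1,a_2>0$ with the following property. For each
large multiple $b$ of $20$ and each $k\ge a_1b^2$, the space $\MI_X(k)$
has an irreducible component $M_{b,k}$ with:
\[
a_2\,b\,k\ \le\ \dim M_{b,k}\ \le\ C_b\,k,
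\]
where $C_b$ does not depend on $k$.
\end{THM}

Our instantons are smoothings of elementary transforms of a
``background'' instanton along curves. Smoothing along rational curves
is the usual way to reach the component of dimension $4k-3$, see
\cite{Fae,CF}, and \cite{JMT} for $\p^3$. We use instead curves of high
genus, moving in a very large linear system on a surface $\Sigma$. The
smoothing then has a large obstruction space, so we write it down
explicitly. To do this we view $X$ as a conic bundle, and we take for
$\Sigma$ the degeneracy locus of a pencil of Higgs fields on a bundle
which is acyclic on every conic. A third Higgs field provides the
smoothing. Bundles acyclic on the conics correspond to modules over the
even Clifford algebra, see \cite{Kuz08}, and were used on the cubic in
\cite{BMMS,LMS}. We handle them directly.

\medskip

Section \ref{model} sets up the conic bundle. The Higgs fields are
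produced in Section \ref{higgs} and the background instanton in Section
\ref{back}. In Section \ref{monad} we write the monad, and in Section
\ref{proofs} we prove Theorems \ref{A} and \ref{B}.

\section{A conic bundle model of the cubic threefold}\label{model}

\subsection{Preliminaries}

We work over $\C$, identify divisor classes with line bundles, and omit
pull-backs from the notation. A sheaf is \emph{acyclic} if all its
cohomology vanishes. A rank-$2$ bundle on a smooth projective threefold
is \emph{normalized} if its determinant is the canonical bundle. If $F$
is normalized and acyclic on $X$, then $F(1)$ is an instanton as soon as
$\HH^0(F(1))=0$.

We will use the following case of \cite[Theorem 1.1]{AH}.
\begin{enumerate}
\item[(AH)] \emph{Let $L$ be an ample line bundle on an integral
projective variety. There is $d_0$ such that, for $d\ge d_0$, the
restriction of $\HH^0(L^d)$ to a general union of any number of double
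points has maximal rank.}
\end{enumerate}

\begin{lem}\label{descent}
Let $F'$ be a normalized bundle on a smooth projective threefold $V'$.
\begin{enumerate}[i)]
\item Let $\pi:V'\to V$ be the blow-up of a smooth curve $B$ in a smooth
threefold, with exceptional divisor $G$. Assume $\HH^1(F'|_l)=0$ for
every fibre $l$ of $G\to B$. Then $F=\pi_*F'$ is a normalized bundle.
Conversely, a normalized $F$ and a line subbundle of $F|_B$ define such
an $F'$, formed by the sections of $F(G)$ with polar part in that
subbundle.
\item Let $V'\dashrightarrow V$ be the flop of a $(-1,-1)$-curve on
which $F'$ is trivial. Then $F'$ induces a normalized bundle $F$ on $V$.
\end{enumerate}
In both cases $\HH^*(F)\simeq\HH^*(F')$. For a divisor $M$ on $V$, we
have $\HH^0(F(M))\subset\HH^0(F'(M))$, and $c_2(F)\cdot M-c_2(F')\cdot M$
does not depend on $F'$. Finally, with $G=0$ in case {\rm ii)}:
\begin{equation}\label{tangent}
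\hh^1(\End F)\le \hh^1(\End F')+O(1+|c_2(F')\cdot G|).
\end{equation}
\end{lem}

\begin{proof}
In case i) we have $F'|_l\simeq\OO\oplus\OO(-1)$, so $F'|_G$ has a
quotient line bundle $T$ of degree $-1$ on the fibres. The kernel of
$F'\to T$ is trivial on each $l$, and we get:
\[
0\to\pi^*F\to F'\to T\to0,\qquad R\pi_*T=0.
\]
This gives all the claims but \eqref{tangent}. For that one, the
difference of the two $\hh^1$'s is bounded by the dimensions of
$\Hom(F',T)$, $\Ext^2(T,F')$ and $\Ext^1(T,T)$. These are bounded by the
cohomology of line bundles on $G$ of fixed degree on $l$, whose
numerical classes are affine functions of $c_2(F')\cdot G$.

In case ii), $F'$ is trivial on the formal neighbourhood of the curve.
So it descends to the nodal contraction, and we pull it back to $V$. The
claims follow because a node is a rational singularity.
\end{proof}

\subsection{A model with contractible discriminant}

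Blowing up a general line of $X$ gives a conic bundle $Y_0\to\p^2$, see
\cite{Bea}. Its discriminant $\Gamma$ is a smooth quintic. Its
degenerate fibres are pairs of distinct lines, parametrized by a
connected \'etale double cover $\nu:\widetilde\Gamma\to\Gamma$ of genus
$11$, attached to a $2$-torsion class $\eta$. It has no rational
section, because $X$ is irrational \cite{CG}. The positive-dimensional
fibres of $Y_0\to X$ map isomorphically to lines of $\p^2$.

Only finitely many degenerate conics have their node on the exceptional
divisor, and the points of $\Gamma$ chosen below avoid these. Choose
disjoint reduced divisors $P_\pm$ on $\Gamma$ with $2(P_+-P_-)\sim\eta$.
Choose a plane curve of large degree $g$ through $P_\pm$, meeting
$\Gamma$ transversally at $t_1,\dots,t_{5g}$. Let $S$ be the blow-up of
$\p^2$ at these points, with exceptional curves $e_i$ and line class
$\ell$. We keep the name $\Gamma$ for the strict transform, and set:
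\[
h=g\ell-\sum e_i=\Gamma+(g-5)\ell,\qquad
\varepsilon=\sum_{t_i\in P_+}e_i-\sum_{t_i\in P_-}e_i.
\]
The system $|h|$ is free. It defines a birational morphism
$\varpi:S\to\bar S$ to a normal surface, contracting exactly $\Gamma$.
We have:
\[
h|_\Gamma\simeq\OO_\Gamma,\qquad 2\varepsilon|_\Gamma\simeq\eta,\qquad
\Gamma^2<-20.
\]

Over each $t_i$, blow up one line of the fibre and flop the other one.
This standard transformation \cite{Sar} gives a smooth conic bundle:
\[
p:Y\to S
\]
with discriminant $\Gamma$. In coordinates $(\tau,\sigma)$ at $t_i$, it
replaces the conic $xy=\tau x_0^2$ by $x'y=\tau'x_0^2$, where
$x=\sigma x'$ and $\tau=\sigma\tau'$. We have $-K_Y=H+\ell-\sum e_i$.

The map $Y\dashrightarrow X$ consists of $5g$ flops followed by $5g+1$
blow-downs to curves. We call \emph{rulings} the strict transforms in
$Y$ of the fibres of the $5g+1$ exceptional divisors. For each $i$,
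exactly one ruling is a component of the conic over $e_i\cap\Gamma$. We
call these rulings \emph{vertical}. The other rulings and the flopping
curves are embedded by $p$ in $S$, as curves of positive degree for $h$.
A ruling is \emph{special} if it meets a flopping curve or another
ruling. There are finitely many special rulings, and they include the
vertical ones.

We say that a normalized bundle on $Y$, or on a blow-up of $Y$ along a
curve, \emph{descends} to $X$ if Lemma \ref{descent} applies at every
step.

\subsection{Admissible bundles}

A rank-$2$ bundle $V$ on $Y$ is \emph{admissible} if it is acyclic on
every fibre of $p$. Then $V$ is acyclic, and it restricts to
$\OO(-1)^2$ on smooth fibres. The two lines of a degenerate fibre are
numerically equivalent, so $V$ restricts to $\OO\oplus\OO(-1)$ on both.
The two trivial subbundles differ at the node. Hence $V$ is, on such a
fibre, the sum of the line bundles of bidegrees $(-1,0)$ and $(0,-1)$.
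We define a divisor class $\delta(V)$ on $S$ by:
\[
\det V=K_Y+\delta(V).
\]

Since $\End V$ has no $\HH^1$ on the fibres, the splitting extends over
an analytic neighbourhood in $S$. There, an equation $\tau$ of $\Gamma$
factors on $Y$ as $\tau=xy$. The sheaf of \emph{Higgs fields}
$\fa(V)=p_*\ad V$ is locally free of rank $3$, with local sections:
\[
\begin{pmatrix}\alpha&\beta x\\ \gamma y&-\alpha\end{pmatrix},
\qquad \alpha,\beta,\gamma\in\OO_S.
\]
The entry $\alpha|_\Gamma$ gives a surjection $\fa(V)\to\eta$, whose
kernel we call $\fa'(V)$. The entries $\beta,\gamma$ give:
\begin{equation}\label{N}
\fa'(V)/\fa(V)(-\Gamma)\simeq\nu_*\sN,\qquad \deg\sN=-\Gamma^2>20.
\end{equation}
Indeed, the tensor product of the line bundle $\sN$ with its conjugate
is $\nu^*\OO_\Gamma(-\Gamma)$. In particular $\HH^1(\sN)=0$.

Set $V'=(\fa'(V)\cdot V)(\Gamma)$. This bundle is obtained from $V$ by
dividing the two summands by $y$ and $x$. It is admissible, contains
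$V$, and has $\delta(V')=\delta(V)+\Gamma$. A section of $\fa'(V)$, with
$\alpha=\tau\alpha'$, extends to a map $V'\to V$ with matrix:
\begin{equation}\label{matrix}
\begin{pmatrix}\alpha' x&\beta\\ \gamma&-\alpha' y\end{pmatrix},
\qquad \det=-(\tau\alpha'^2+\beta\gamma).
\end{equation}

Put $\omega=\omega_{Y/S}$. The generator of
$\HH^1(\omega)=\HH^0(R^1p_*\omega)$ defines the spinor bundle:
\[
0\to\omega\to\sS\to\OO_Y\to0.
\]
It is admissible, with $\delta(\sS)=-K_S$. As $\ad\sS$ is an extension
of $\omega^{-1}$ by $\sS$, we have
$\fa_0:=\fa(\sS)\simeq p_*\omega^{-1}$. On a general line of $\p^2$
this is $p_*\OO(H-2\ell)=\OO(-1)\oplus\OO(-2)^2$. Serre duality then
gives:
\begin{equation}\label{H2}
\HH^2(S,\fa_0)=0.
\end{equation}

\subsection{A pencil of bisections}\label{pencil}

Let $\Lambda$ be a sufficiently ample class on $S$, so that
$Z=\omega^{-1}(\Lambda)$ is very ample. The class $K_S-\Gamma$ is even,
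and we set:
\[
A_0=\sS\big(2\Lambda+\varepsilon+\tfrac12(K_S-\Gamma)\big),\qquad
\sE=R^1p_*(A_0(-Z)).
\]
The rank-$4$ bundle $\sE$ is an extension of $\OO_S$ by $\fa_0^*$,
twisted by $\Lambda$ and by a fixed class. So we may assume
$R^1\varpi_*\sE=0$. Since $c_1(\sE)\cdot\ell\equiv1\pmod 4$, adding a
multiple of $\ell$ to $\Lambda$ makes $\chi(\sE)$ divisible by $4$.

Take a general pencil in $|Z|$, with smooth base curve $B$. Let $Y'$ be
the blow-up of $Y$ along $B$, with exceptional divisor $G$, and put
$z=Z-G$. The pencil $|z|$ and $p$ define a morphism:
\[
f:Y'\to S\times\p^1.
\]
A general pencil has the following properties, by a count of dimensions.
The map $f$ contracts only finitely many curves. The curve $B$ meets
finitely many rulings, and misses the special rulings, the flopping
curves and the conics over the points $e_i\cap\Gamma$. It meets
$p^{-1}\Gamma$ transversally, at smooth points which lie on no ruling
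and have distinct images in $\Gamma$.

So $\rho=p(B)$ is an integral curve transversal to $\Gamma$. Its class
is $p_*(Z^2)=4\Lambda-\Gamma$, so it is not the image of a ruling, and:
\[
\delta(A_0)=\rho+2\varepsilon.
\]
Let $R$ be the effective divisor $p^*\rho-G$ on $Y'$, and $r$ its
equation. Over a point of $\rho\cap\Gamma$, write the conic as
$l_1\cup l_2$, with $B$ meeting $l_1$. In $Y'$, the curve $l_1$ is
contracted by $f$. The fibre of $R$ over this point is $l_1\cup l_2$,
and it meets the fibre of $G$ at one point, which lies on $l_1$.

From now on $b$ is a large multiple of $20$. The constants implied by
the notation $O(\cdot)$ depend only on the choices made so far. For
cycles, this notation refers to their numerical classes.

\section{Higgs fields and their degeneracy surface}\label{higgs}

\subsection{An admissible bundle with many Higgs fields}

We need an admissible bundle of slope about $b$ whose twist by $-Z$ is
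acyclic, and which has many Higgs fields of degree definitely less than
$2b$.

\begin{prop}\label{exists}
Fix finitely many line bundles $M_i$ on $S$ with
$R^1\varpi_*(\fa_0\otimes M_i)=0$. For large $b$ there is an admissible
bundle $A$ with:
\[
\delta(A)=\rho+2\varepsilon+2bh,\qquad c_2(A)=O(b^2),\qquad
\HH^*(Y,A(-Z))=0,
\]
such that $\fa(A)\otimes M_i(dh)$ has no higher cohomology for
$\frac{19}{10}b\le d\le 2b$.
\end{prop}

\begin{proof}
By Serre vanishing on $\bar S$, the bundle $\sE(bh)$ has no higher
cohomology. So $\hh^0(\sE(bh))=4n$, where $n=\frac12b^2h^2+O(b)$ is an
integer. Let $P\subset S$ consist of $n$ general points, and set
$A^\flat=\sI_P\cdot A_0(bh)$. We will take for $A$ a general deformation
of $A^\flat$.

\smallskip
\emph{Step 1: smoothing.}
Choose $2n$ general points $x_i\in S$, and on each conic $p^{-1}(x_i)$ a
general quotient $\lambda_i:A_0(bh)\to\OO(-1)$. Let $A^\natural$ be the
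kernel of their sum. When the points collide in pairs, $A^\natural$
specializes to $A^\flat$.

For both sheaves, $\mathscr{E}nd$ has no $\HH^2$ by \eqref{H2}, the
sheaf $\mathscr{E}xt^1$ is a trivial bundle on a union of smooth conics,
and $\mathscr{E}xt^2=0$. So both are unobstructed, and
$\Ext^1\to\HH^0(\mathscr{E}xt^1)$ is surjective. Near $p^{-1}(x_i)$, the
sheaf $A^\natural$ is $\OO(-1)\boxtimes(\OO\oplus\mathfrak m_{x_i})$.
The second factor is the cokernel of $(s_1,s_2,0):\OO\to\OO^3$, where
$s_1,s_2$ are coordinates at $x_i$, and it becomes free when the last
entry is deformed to a non-zero constant. Thus the general member of the
smooth deformation space of $A^\flat$ is locally free. It is admissible,
since $Rp_*A^\flat=0$.

\smallskip
\emph{Step 2: $A^\natural(-Z)$ is acyclic.}
We must show that the following map of spaces of dimension $4n$ is
bijective:
\[
\HH^0(\sE(bh))\to\bigoplus_{i=1}^{2n}\HH^1(\p^1,\OO(-3)).
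\]
Locally on $S\setminus\Gamma$, a section $\sigma$ of $\sE(bh)$ is a
$2\times2$ matrix of functions, with values in
$\C^2\otimes\HH^1(\p^1,\OO(-3))$. The map sends it to the row vectors
$\lambda_i\sigma(x_i)$.

We use Terracini's argument. Suppose that the map is not bijective for
general data. Take $\sigma\neq0$ in its kernel, and a general linear
relation $\sum_i\lambda_i\sigma'(x_i)v_i=0$ valid for all $\sigma'$. The
space of data is irreducible and symmetric under permutations, so every
column vector $v_i$ is non-zero. As the rank is locally constant, the
derivative of the map with respect to the data sends the kernel into the
image. Varying $\lambda_i$ and $x_i$ we get:
\[
\lambda_i\sigma(x_i)=0,\qquad \sigma(x_i)v_i=0,\qquad
\lambda_i\,d\sigma(x_i)\,v_i=0.
\]
Hence $\det\sigma$ vanishes doubly at each $x_i$.

Since $h$ is big, after clearing poles along $\Gamma$ we may regard
$\det\sigma$ as a section of $(2b+a)h$, for a fixed integer $a$. This
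line bundle has $2b^2h^2+O(b)$ sections, while the double points have
total length $6n=3b^2h^2+O(b)$. So $\det\sigma=0$, by (AH) on $\bar S$.
Then $\sigma$ has generic rank one, and it determines a line in
$\HH^1(\p^1,\OO(-3))=\HH^0(\p^1,\OO(1))^*$, that is, a point on the
generic conic. But $p$ has no rational section, a contradiction.

\smallskip
\emph{Step 3: Higgs fields.}
There are injections $\OO(-ah)^3\to\fa_0\otimes M_i$, for a fixed $a$.
We have $3n=\frac32b^2h^2+O(b)$ and $\frac12(\frac{19}{10})^2>\frac32$.
So (AH) shows that the double points at $P$ impose independent
conditions on the sections of $\fa_0\otimes M_i(dh)$. By Serre vanishing
on $\bar S$, the sheaf $\sI_P^2\cdot\fa_0\otimes M_i(dh)$ then has no
higher cohomology.

Now $\mathrm S^2A^\flat\otimes(\det A^\flat)^{-1}$ is the sum of
$\sI_P^2\cdot\ad A_0$ and of structure sheaves of conics. So its twist
by $M_i(dh)$ has no higher cohomology. The same holds for any quotient
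by a subsheaf of dimension $\le1$. In a one-parameter smoothing of
$A^\flat$, the symmetric square modulo torsion is flat, and its special
fibre is such a quotient. We conclude by semicontinuity.
\end{proof}

Fix a very ample class $\Theta$ on $S$ and a large integer $j$,
independent of $b$. Set:
\[
D=\tfrac{19}{10}bh-j\Gamma,\qquad D_1=2\varepsilon+2bh.
\]
We choose $A$ so that $\fa=\fa(A)$ and $\fa'=\fa'(A)$ satisfy:
\begin{enumerate}[(a)]
\item $\fa(D-\Gamma-\Theta)$, $\fa'(D-\Theta)$ and
$\fa(D_1-j\Gamma-\Theta)$ are globally generated;
\item $\fa(D_1)$ has a section which is invertible along $p^{-1}\Gamma$.
\end{enumerate}
Property (a) follows from the proposition, \eqref{N} and
Castelnuovo--Mumford regularity, because $-\Gamma$ is $\varpi$-ample.
For (b), note that $\fa_0(2\varepsilon-i\Gamma)|_\Gamma$ is an extension
of $\OO_\Gamma(-i\Gamma)$ by $(\nu_*\sN)(-i\Gamma)$. It has no $\HH^1$
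for $i\ge1$, so $2\varepsilon-\Gamma$ can be one of the $M_i$. Then
\eqref{N} gives $\HH^1(\fa'(D_1))=0$. Hence the section $\alpha=1$ of
$\eta(D_1)\simeq\OO_\Gamma$ lifts to $\fa(D_1)$.

Let $C\not\subset p^{-1}\Gamma$ be a smooth irreducible curve in $Y$. By
(a), no line subbundle $L$ of $A|_C$ is preserved by all sections of
$\fa(D)$. Therefore:
\begin{equation}\label{gap}
\deg L\le\tfrac12(\det A+D)\cdot C,\qquad
\deg(A|_C/L)\ge\tfrac12(\det A-D)\cdot C.
\end{equation}

\subsection{The degeneracy surface}

For each $m\ge1$, fix coprime forms $u,v\in\HH^0(\p^1,\OO(m))$, seen as
sections of $mz$. Take very general sections
$\varphi_0,\varphi_1$ of $\fa'(D)$, and then a very general section
$\psi_1$ of $\fa(D_1)$. On $Y'$ we define:
\[
\varphi=u\varphi_0+v\varphi_1:A'(-D)\to A(mz),\qquad
\Sigma=\{\det\varphi=0\},\qquad N=\coker\varphi.
\]
Write $\pr:A(mz)\to N$ for the projection. On $S$, the section
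$\tr(\psi_1[\varphi_0,\varphi_1])$ is divisible by $\tau$. We set:
\[
w=\tau^{-1}\tr(\psi_1[\varphi_0,\varphi_1]),\qquad
\Delta=\{w=0\}\in|D_1+2D-\Gamma|.
\]

\begin{lem}\label{generic}
The following hold for all $m$.
\begin{enumerate}[i)]
\item Over each point of $S$, some linear combination of
$\varphi_0,\varphi_1:A'(-D)\to A$ is invertible. The map $\varphi$
vanishes at finitely many points.
\item Let finitely many points and curves of $Y'$ be given in advance.
Then $\Sigma$ and $p^{-1}\Delta$ miss the points, $\Sigma$ contains none
of the curves, and $\varphi$ has no zero on them.
\item $\Sigma$ is reduced, connected and finite over $S$. It misses the
curves contracted by $f$ and contains no ruling.
\item A non-vertical ruling has at most one point in
$\Sigma\cap p^{-1}\Gamma$. It is transversal to $\Sigma$ there, and this
point does not lie over $\Delta\cup\rho$. Only finitely many
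non-vertical rulings have such a point, and they are not special and
miss $B$.
\item $\Delta$ is integral and meets $\Gamma$ transversally, in a
non-empty set disjoint from $\rho$. It is not the image of a curve in
the intersection of $\Sigma$ with a surface swept out by rulings.
\end{enumerate}
\end{lem}

\begin{proof}
By (a), the coefficients $\alpha',\beta,\gamma$ of $\varphi$ can be
prescribed on any subscheme of $Y'$ of length $\le 2$ which embeds in
$S$.

A pair of traceless matrices spans a space of nilpotent matrices in
codimension $3$. Over $\Gamma$, by \eqref{matrix}, all combinations are
degenerate only if $\beta_0=\beta_1=0$ or $\gamma_0=\gamma_1=0$, which
is of codimension $2$. The vanishing of $\varphi$ at a point is $3$
conditions, or $2$ along the curve of nodes of the degenerate conics.
This gives i) and ii).

Since $\det\varphi$ comes from $S\times\p^1$, the surface $\Sigma$ misses
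the contracted curves, and it is finite over $S$ by i). It is reduced by
Bertini's theorem. It is connected because $2D-\Gamma+2mz$ is nef and
big. For $\Sigma$ to contain a given subscheme of length $2$ of a
non-vertical ruling is a condition of codimension $2$, and rulings move
in one-parameter families. This gives iii) and the first two claims of
iv).

On $\Gamma$ we have:
\[
w|_\Gamma=\pm2\alpha(\psi_1)(\beta_0\gamma_1-\beta_1\gamma_0),
\]
and $\alpha(\psi_1)$ is a non-zero constant by (b). So
$\Delta\cap\Gamma$ is the degeneracy divisor of two general sections of
the globally generated bundle $(\nu_*\sN)(D)$, of positive degree. It is
reduced and non-empty. For a given point over $\Gamma$, lying on both
$\Sigma$ and $p^{-1}\Delta$ is a condition of codimension $2$. With ii),
this completes iv).

Finally, $[\varphi_0,\varphi_1]$ has finitely many zeros in
$S\setminus\Gamma$. As $\psi_1$ varies, the curves $\Delta$ form a
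linear system which, by (a), embeds the complement of $\Gamma$ and of
these zeros. So v) follows from Bertini's theorem.
\end{proof}

By part i), we can define an admissible bundle on $Y$:
\[
W^+=\coker\big((\varphi_0,\varphi_1):A'(-D)\to A\oplus A\big),\qquad
\delta(W^+)=\rho+\Delta.
\]
It gives a second presentation of $N$:
\begin{equation}\label{second}
0\to A(-mz)\xrightarrow{\ \kappa\ }W^+\xrightarrow{\ s^+\ }N\to0,
\end{equation}
where $\kappa(a)=(va,-ua)$ and $s^+(a_0,a_1)=\pr(ua_0+va_1)$.

On $Y'$, both $A$ and $A(-z)=A(G-Z)$ are acyclic. By the Koszul sequence
of the pencil $|z|$, it follows that:
\begin{equation}\label{acyclic}
A(iz)\text{ is acyclic for all }i\in\mathbb Z,\text{ and so is }N.
\end{equation}

\section{The background instanton}\label{back}

We now cut $W^+$ down along $\rho$ and $\Delta$, to get a normalized
bundle which descends to $X$.

\subsection{Elementary transformations along vertical surfaces}

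Let $C\subset S$ be an integral curve transversal to $\Gamma$. The
Brauer group of a complex curve, singular or not, is trivial. So there
are line bundles $T$ on $p^{-1}C$ which are acyclic on all fibres.
Twisting by components, we can choose the bidegree of $T$ freely between
$(-1,0)$ and $(0,-1)$ on each degenerate fibre. For an admissible $V$,
the sheaf $\sU=p_*(V^*\otimes T)$ is a rank-$2$ bundle on $C$. The
evaluation $p^*\sU\to V^*\otimes T$ is bijective over
$C\setminus\Gamma$, and its cokernel is killed by $\tau$.

\begin{lem}\label{hecke}
Assume that $C$ and $\delta(V)$ are $O(b)$, and that $\fa(V)(D^*)$ is
globally generated at the generic point of $C$ for some $D^*=O(b)$.
\begin{enumerate}[i)]
\item The number $\ch_2(T)\cdot H-\chi(\sU)$ does not depend on $T$ and
is $O(b^2)$. For a fixed divisor $M$ on $S$, we have
$\ch_2(T)\cdot M=O(b)$.
\item There is a constant $a_0$ such that, if $\chi(\sU)\ge a_0b^2$,
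then $\HH^0(\sU)$ surjects onto $\sU|_\zeta$ for all subschemes
$\zeta\subset C$ of length $\le b^2$. A general map $V\to T$ is then
surjective, and its kernel is admissible, with class $\delta(V)-C$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\chi(T(M))=\chi(V(M))=0$ for all $M$. By Riemann--Roch, this
determines $\ch_2(T)\cdot M$ and $\ch_2(V)\cdot M$, which are $O(b)$ for
fixed $M$, and it gives:
\[
\chi(\sU)=-K_Y\cdot\ch_2(T)+\tfrac12K_Y^2\cdot C+\ch_2(V)\cdot C.
\]
As $H+K_Y$ comes from $S$, we get i).

Let $\sU\to L$ be a torsion-free quotient of rank one, with kernel $L'$.
Some Higgs field induces a non-zero map $L'\to L(D^*)$. So
$\chi(L)\ge\frac12\chi(\sU)-O(b^2)$. If $\HH^1(\sI_\zeta\sU)\ne0$, Serre
duality gives a non-zero map $\sU\to\mathscr{H}om(\sI_\zeta,\omega_C)$,
whose image has $\chi\le O(b^2)$. This is impossible for $a_0$ large. In
particular $\sU$ is globally generated. A general section vanishes
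nowhere and is surjective on the degenerate fibres, on which $T$ is a
summand of $V$. This proves ii).
\end{proof}

Twisting $T$ by a point of $C$ changes $\chi(\sU)$ by $2$. Switching the
bidegree on one degenerate fibre, by twisting with one of its lines,
changes $\chi(\sU)$ by $\pm1$.

\begin{lem}\label{line}
Let $V$ be a globally generated rank-$2$ bundle on $\p^1$, and $\zeta$ an
effective divisor of degree $n\ge\deg V$. The maps
$\lambda:V\to\OO_\zeta$ with $\HH^0((\ker\lambda)(-1))\neq0$ have
codimension at least $n-\deg V+1$.
\end{lem}

\begin{proof}
Consider the non-zero sections of $V(-1)$ whose zero scheme cuts on
$\zeta$ a given divisor of degree $i$. Up to scalars they depend on at
most $\deg V-i-1$ parameters. Each of them imposes $n-i$ conditions on
$\lambda$.
\end{proof}

So a general kernel of degree $0$ is trivial, and a kernel of degree
$-1$ is $\OO\oplus\OO(-1)$ outside codimension $2$. Applying the lemma
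to $V(1)$, a general kernel of degree $-2$ has no sections.

\subsection{Construction of the background}

The map $A\to W^+$, $a\mapsto(a,0)$, has determinant $\det\varphi_1$, of
class $2D-\Gamma$. It is invertible generically over $\rho$ and
$\Delta$, and we can use it to transport Higgs fields. So Lemma
\ref{hecke} applies to the two transformations below.

First choose $T_1$ on $p^{-1}\rho$, of degree $0$ on the lines $l_2$ of
\S\ref{pencil}, with $\chi((W^+)^*\otimes T_1)$ between $a_0b^2$ and
$a_0b^2+2$. Let $W_1$ be the kernel of a general map $W^+\to T_1$. Next,
given \emph{any} integer $\chi\ge a_0b^2$, choose $T$ on $p^{-1}\Delta$
with $\chi(W_1^*\otimes T)=\chi$. Let $W$ be the kernel of a general map
$\lambda:W_1\to T$. Then $W$ is admissible and normalized.

The map $W|_B\to W^+|_B$ has generic rank one. By Lemma \ref{descent},
its kernel defines a normalized acyclic bundle $\tW\supset W$ on $Y'$.
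The inclusion of $W$ extends to:
\[
\iota:\tW\to W^+,\qquad\det\iota=rw.
\]
Put $s=s^+\iota:\tW\to N$.

Call a curve $l$ \emph{ordinary} if it is a fibre of $G$, or a
non-special ruling which misses $B$. Call a point $y\in l\cap\Sigma$
\emph{good} if $s$ maps $\HH^0(\tW|_l)$ onto the fibre of $N$ at $y$.

\begin{prop}\label{background}
If $a_0$ is large enough, the following hold.
\begin{enumerate}[i)]
\item $\tW$ descends to a stable bundle $F_0$ on $X$.
\item The map $s$ is surjective outside a finite set, and at every point
of $\Sigma\cap R\cap p^{-1}\Gamma$.
\item All but finitely many points of $\Sigma$ on ordinary curves are
good. The points of Lemma {\rm\ref{generic} iv)} are good.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1: descent.}
We must show that $W$ descends. On vertical rulings there is nothing to
check, as $W$ is admissible. Let $l$ be any other ruling, or a flopping
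curve. By \eqref{gap}, the summands of $A|_l$ have degree at least
$b/20-O(1)$. The same is true for $W^+|_l$, which is a quotient of
$A^2|_l$, and then for every subsheaf of $W_1|_l$ of colength $O(1)$.
All these bundles are globally generated.

The bundle $W|_l$ is the kernel of $\lambda:W_1|_l\to T|_\zeta$, where
$\zeta=l\cap p^{-1}\Delta$ has length $O(b)$ and embeds in $\Delta$. If
no point of $\zeta$ lies over $\Gamma$, then $\lambda|_\zeta$ is
arbitrary by Lemma \ref{hecke}. For a non-special ruling of this kind,
$\HH^1(W|_l)\neq0$ is thus a condition of codimension $2$ on $\lambda$.
So a general $\lambda$ works for all these rulings at once.

Finitely many curves remain. Each gives an open condition, and we have
to see that it is non-empty. Two adjustments may be needed.
\begin{itemize}
\item If $\zeta_0=\zeta\cap p^{-1}\Gamma$ is not empty, fix $\lambda$ on
$\zeta_0$, which has length $\le5$, and replace $W_1|_l$ by the kernel
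of $\lambda|_{\zeta_0}$. We can still add to $\lambda|_\zeta$ any
multiple of $\tau$. So the induced map to $\OO_{\zeta-\zeta_0}$ is
general, up to a unit.
\item If $l$ meets rulings $l'$ which are contracted earlier, the bundle
to be tested is a subsheaf of $W|_l$, of colength one at each point
$l\cap l'$, determined by $W|_{l'}$. Now $W|_{l'}$ depends only on
$\lambda$ over $\Delta\cap e_i$, for some $i$. This set is disjoint from
$p(l)$ by Lemma \ref{generic} ii), so we may fix $\lambda$ there first.
\end{itemize}
In all cases the bundle to be tested is the kernel of a general map from
a subsheaf of $W_1|_l$ of colength $O(1)$, and Lemma \ref{line} applies.

\smallskip
\emph{Step 2: stability.}
By Lemma \ref{descent}, it suffices to show $\HH^0(W(H))=0$. We have:
\[
0\to W_1(-\Delta)\to W\to \det W_1\otimes T^{-1}\to0.
\]
By Lemma \ref{hecke} i), for $a_0$ large, the line bundle
$\det W_1\otimes T^{-1}(H)$ on the integral surface $p^{-1}\Delta$ has
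negative degree with respect to a fixed ample class of $Y$. So it has no
sections. The adjugate of $A\to W^+$ gives $W^+\subset A(2D-\Gamma)$,
hence $W_1(H-\Delta)\subset A(H-D_1)$. Let $C$ be a general member of a
fixed family of complete intersection curves. By \eqref{gap}, line
subbundles of $A(H-D_1)|_C$ have degree at most
$-\frac b{20}h\cdot C+O(1)<0$. So $A(H-D_1)$ has no sections either.

\smallskip
\emph{Step 3: the map $s$.}
Away from $p^{-1}(\Delta\cup\rho)$ we have $s=s^+$, which is surjective.
Let $y$ be a general point of a component of the curve
$\Sigma\cap p^{-1}(\Delta\cup\rho)$. It lies over a smooth conic, and
$N$ has rank one at $y$. The image of $W$ in the fibre $W^+_y$ is a
general line, so $s$ is surjective at $y$. If $y\in G$, this line is the
image of $\HH^0(\tW|_l)$, where $l$ is the fibre of $G$ through $y$. So
$y$ is good.

A point $y$ of $\Sigma\cap R\cap p^{-1}\Gamma$ lies on
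$l_2\setminus l_1$, because $f$ contracts $l_1$. Here again $N$ has rank
one. Since $T_1$ has degree $0$ on $l_2$, the maps $W^+\to T_1$ generate
$(W^+)^*\otimes T_1$ at $y$. So the same argument applies, and ii) is
proved.

Finally, let $y\in\Sigma$ lie on an ordinary ruling $l$, not over
$\Delta\cup\rho$, with $N$ of rank one at $y$. Then $y$ is good if the
kernel of $W|_l\to N\otimes\C(y)$, of degree $-2$, has no sections. This
holds for general $\lambda$, as in Step 1. We apply this to the points
of Lemma \ref{generic} iv), and to one general point on each component
of the intersection of $\Sigma$ with the surfaces swept out by rulings.
Being good is an open condition, so iii) follows.
\end{proof}

\section{The monad}\label{monad}

\subsection{The linear system of curves}

We claim that there are integers $j'\geq1$ and $m_0$, independent of $b$,
such that for $m\ge m_0$ the space:
\[
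Q=\HH^0\big(Y',\,\delta(A)-D-j'\Gamma+mz-G\big)
\]
embeds $\Sigma$ and satisfies, for some constant $a_3>0$:
\begin{equation}\label{dimQ}
\dim Q-1\ge a_3\,m\,b^2.
\end{equation}
Indeed, an ample twist of $f_*\OO(-G)$ is globally generated. So a fixed
class $\Theta_0+m_1z-G$, with $\Theta_0$ from $S$, embeds the complement
of the fibres of $f$ of positive dimension. Since $-\Gamma$ is
$\varpi$-ample, the class
$\rho+2\varepsilon+(j-j')\Gamma+ah-\Theta_0$ is free for suitable fixed
$j'$ and $a$. The class defining $Q$ is the sum of these two and of
$(\frac b{10}-a)h+(m-m_1)z$. The claim follows. Note also that the
restriction of $Q$ to $\Sigma$ is injective, since $Q$ has degree $2m$
on conics and $\Sigma$ has degree $4m$.

\subsection{Definition of the monad}

For a bundle $V$ on $Y'$, put $V^\vee=V^*\otimes K_{Y'}$. Then
$\tW^\vee\simeq\tW$ and $A^\vee\simeq A(G-\delta(A))$. Under the latter
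isomorphism, traceless endomorphisms become symmetric maps. In
particular we get a symmetric map:
\[
\psi=r\psi_1:A^\vee\to A.
\]
The bundle $(W^+)^\vee$ consists of the pairs $\xi=(\xi_0,\xi_1)$ in
$A^\vee\oplus A^\vee$ with $\varphi_0\xi_0+\varphi_1\xi_1=0$, and
$\kappa^\vee\xi=v\xi_0-u\xi_1$. Consider the skew-symmetric map:
\[
\Psi:(W^+)^\vee\to W^+,\qquad \Psi(\xi)=(\psi\xi_1,-\psi\xi_0).
\]
As $W^+$ has rank $2$, this is a section of $\det W^+-K_{Y'}$. It is
obtained by wedging $\psi$, seen in
$\mathrm S^2A\subset\wedge^2(A\oplus A)$, with
$\wedge^2(\varphi_0,\varphi_1)$. The $\mathrm S^2A$-component of the
latter is a non-zero multiple of $\tau^{-1}[\varphi_0,\varphi_1]$. So
$\Psi$ is a non-zero multiple of $rw=\det\iota$. After rescaling the
isomorphism $\tW^\vee\simeq\tW$, we get $\iota\iota^\vee=\Psi$, and
therefore:
\begin{equation}\label{identity}
s\,\iota^\vee\xi=\pr\psi(u\xi_1-v\xi_0)=-\pr\psi\,\kappa^\vee\xi.
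\end{equation}

For $q\in Q$, define $\theta_q:A^\vee(mz)\to N$ by:
\[
\theta_q=\tau^{j'}q\,\pr\varphi_0/v=-\tau^{j'}q\,\pr\varphi_1/u.
\]
The two formulas agree because $\pr\varphi=0$, and one of them is
regular at each point. We have
$\theta_q\kappa^\vee\xi=\tau^{j'}q\pr(\varphi_0\xi_0+\varphi_1\xi_1)=0$.
With \eqref{identity}, this shows that for $(t,q)\in\C\times Q$ we have
a complex in degrees $-1,0,1$:
\begin{equation}\label{complex}
\bF_{t,q}:\qquad
(W^+)^\vee\xrightarrow{\ (t\iota^\vee,\ \kappa^\vee)\ }
\tW\oplus A^\vee(mz)\xrightarrow{\ (s,\ t\pr\psi+\theta_q)\ }N.
\end{equation}
Its terms are acyclic, by \eqref{acyclic} and Serre duality. By
\eqref{second}, it has rank $2$ and determinant $K_{Y'}$. For $t\neq0$
we have $\bF_{t,q}\simeq\bF_{1,q/t}$.

Put $N^-=\coker\kappa^\vee$. Then $\bF_{0,q}$ is quasi-isomorphic to:
\begin{equation}\label{limit}
(s,\theta_q):\tW\oplus N^-\to N.
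\end{equation}
Away from $p^{-1}\Gamma$, the map $\theta_q:N^-\to N$ is $q$ times a
local isomorphism. Indeed, $\varphi_0A+\varphi_1A=A$ there, by Lemma
\ref{generic} i), which gives surjectivity. Injectivity follows because
$N^-$ and $N$ are pure sheaves with the same cycle $\Sigma$.

\subsection{Local freeness and descent}

\begin{prop}\label{free}
For general $q\in Q$, the complex $\bF_{1,q}$ is a monad. Its cohomology
is a normalized acyclic bundle, which descends to a bundle $F_q$ on $X$.
\end{prop}

\begin{proof}
\emph{Step 1: local freeness on $Y'$.}
Consider the finitely many points where $s$ is not surjective. At those
outside $p^{-1}\Gamma$, the map $\pr\psi+\theta_q$ is surjective for
general $q$. The others lie outside $R$, by Proposition
\ref{background}. There $\psi$ is invertible by (b), and $\theta_q$
vanishes. So the second map of \eqref{complex} is surjective.

The first map is the transpose of $(\iota,\kappa)$, which is surjective
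wherever $s$ is. Its cokernel thus has projective dimension $\le1$ and
is locally free outside a finite set, so it is reflexive. As $N$ is pure
of dimension $2$, the cohomology sheaf $F$ is reflexive as well. It is
acyclic and isomorphic to $\mathscr{H}om(F,K_{Y'})$. By Serre duality,
the finite sheaf $\mathscr{E}xt^1(F,K_{Y'})$ has length $2\chi(F)=0$. So
$F$ is locally free.

\smallskip
\emph{Step 2: almost all contracted curves.}
Let $l$ be an ordinary curve. The pairs $(t,q)$ for which the
hypercohomology $\HH^1(l,\bF_{t,q}|_l)$ is non-zero form a closed cone
in $\C\times Q$. So the slice $t=1$ of this cone has codimension in $Q$
at least that of the slice $t=0$. By \eqref{limit}:
\begin{equation}\label{H1}
\HH^1(l,\bF_{0,q}|_l)=
\coker\big(\HH^0(\tW|_l)\to\HH^0((N/\theta_qN^-)|_l)\big).
\end{equation}
For all but finitely many $l$, every point of $l\cap\Sigma$ is good and
lies outside $p^{-1}\Gamma$. Then \eqref{H1} is zero unless $q$ vanishes
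on a subscheme of length $2$ of $l\cap\Sigma$. There are finitely many
such subschemes, and each imposes two conditions on $q$. Since $l$ moves
in one-parameter families, a general $q$ gives $\HH^1(F|_l)=0$ for all
these $l$ at once.

\smallskip
\emph{Step 3: the remaining curves.}
Each of the finitely many remaining curves gives an open condition on
$q$. We check that it is non-empty.

\emph{A fibre $l$ of $G$ over $\Gamma$.} Here $\theta_q=0$, and the
middle term of \eqref{complex} has no $\HH^1$ on $l$. We have
$A^\vee(mz)|_l=\OO(m-1)^2$ and
$N|_l=\coker(\varphi:\OO^2\to\OO(m)^2)$. The matrix $\psi_1$ is constant
and invertible on $l$. The linear form $r$ vanishes at $l\cap l_1$,
where $\varphi$ is invertible. Therefore:
\[
\HH^0(\OO(m))^2=\psi\,\HH^0(\OO(m-1))^2\oplus\varphi(\C^2),
\]
and $\HH^1(F|_l)=0$.

\emph{A vertical ruling.} On the conic containing it, $\iota$ and $\psi$
are invertible and $\theta_q=0$. So $F$ restricts on this conic to
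$\ker(\pr)\simeq A'(-D)$, which is $\OO\oplus\OO(-1)$ on each line.

\emph{A ruling with a point as in Lemma {\rm\ref{generic} iv)}.} For
general $q$, the sheaf $(N/\theta_qN^-)|_l$ has length one and is
supported at a good point. So \eqref{H1} vanishes, and we conclude by
semicontinuity in $t$.

\emph{All other curves}, including the flopping ones. Take their union
with the contracted curves which they meet, leaving out the vertical
rulings. This union misses $\Sigma\cap p^{-1}\Gamma$, and a general $q$
does not vanish at its finitely many points on $\Sigma$. So
$\bF_{0,q}\simeq\tW$ near it. The bundle $\tW$ satisfies the descent
conditions along these curves, hence so does
$\bF_{t,q}\simeq\bF_{1,q/t}$ for small $t\ne0$.
\end{proof}

\subsection{The number of moduli}

\begin{prop}\label{count}
For general $q$, the bundle $F_q(1)$ is an instanton. These instantons
form an irreducible family of dimension at least $\dim Q-1$ in the
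moduli space.
\end{prop}

\begin{proof}
Fix a general $q_0$, and let $C_0$ be the reduced curve it cuts on
$\Sigma$. The curve $C_1=C_0\cup(\Sigma\cap p^{-1}\Gamma)$ misses the
flopping curves, and meets only finitely many rulings and fibres of $G$.
Let $X_1\subset X$ be a general hypersurface section of large degree. It
avoids the images of those rulings and fibres, of the special rulings,
of $C_0\cap p^{-1}\Gamma$, and of the points where $s$ is not
surjective. By the Mehta--Ramanathan theorem \cite[Theorem 7.2.8]{HL},
the bundle $F_0|_{X_1}$ is slope-stable.

Near the preimage of $X_1$, the map \eqref{limit} is surjective. Its
kernel agrees with $\tW$ near the contracted and flopping curves in this
preimage. So, for $(t,q)$ in a neighbourhood $U$ of $(0,q_0)$, the
complexes $\bF_{t,q}$ descend near $X_1$ and restrict to a flat family
of sheaves on $X_1$. The member at $(0,q_0)$ is a subsheaf of finite
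colength of $F_0|_{X_1}$, singular exactly at the points of $C_1$. It is
slope-stable. Shrinking $U$, we get a morphism $\Phi$ from $U$ to a
moduli space of slope-stable sheaves on $X_1$. For general $(t,q)$ its
value is $F_{q/t}|_{X_1}$. In particular the general $F_q$ is stable, so
$F_q(1)$ is an instanton.

Suppose $\Phi(0,q)=\Phi(0,q_0)$. Comparing singular sets, we see that
$q$ vanishes at the points of $C_0$ on $X_1$. Since the degree of $X_1$
is large, $q$ vanishes on $C_0$. Now $\Sigma$ is reduced, connected and
Cohen--Macaulay, so $q/q_0$ is constant on $\Sigma$. Hence
$q\in\C q_0$, and the image of $\Phi$ has dimension at least $\dim Q-1$.
On a dense open subset of $U$, the map $\Phi$ factors through the moduli
space of instantons, so we are done.
\end{proof}

\section{Components of the moduli space}\label{proofs}

\begin{proof}[Proof of Theorem \ref{B}]
By \eqref{second} and \eqref{complex}, the class of $\bF_{1,q}$ in the
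Grothendieck group is:
\begin{equation}\label{class}
[\tW]+[A^\vee(mz)]+[A(-mz)]-[(W^+)^\vee]-[W^+].
\end{equation}
We compute $c_2\cdot H$, using $z^2=0$ and Lemmas \ref{descent} and
\ref{hecke}. The charge of $F_q(1)$ is:
\[
k=\mu_b\,m+\chi+k_b,\qquad \mu_b=2\,z\cdot(\delta(A)-G)\cdot H,
\]
where $k_b=O(b^2)$ depends neither on $m$ nor on $\chi$. We have
$\mu_b=4b\,(z\cdot h\cdot H)+O(1)$. Also $z\cdot h\cdot H>0$, because
curves of class $z\cdot h$ cover $Y'$.

Take $a_1$ large, and let $k\ge a_1b^2$. We can write $k$ in the above
form with:
\[
a_0b^2\le\chi<a_0b^2+\mu_b,\qquad m\ge k/(2\mu_b)\ge m_0.
\]
Let $M_{b,k}$ be a component of $\MI_X(k)$ containing the corresponding
family. Proposition \ref{count} and \eqref{dimQ} give
$\dim M_{b,k}\ge a_3mb^2\ge a_2bk$, for a suitable $a_2>0$.

For the upper bound, fix $b$. Then $A$ and $W^+$ are fixed, and $\tW$
moves in a bounded family because $\chi$ is bounded. The complex
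$\bF_{1,q}$ is an iterated extension of shifts of the five bundles in
\eqref{class}. So the dimension of its $\Ext^1$ with itself is bounded
by the total cohomology of $25$ bundles $V(iz)$, with $|i|\le2m$ and $V$
in a bounded family. The class $z$ is trivial on the members of $|z|$,
so this cohomology grows at most linearly in $|i|$. The class
$c_2(\bF_{1,q})$ also grows at most linearly in $m$. Applying
\eqref{tangent} at each step of the descent, we get
$\hh^1(\End F_q)\le C_bk$. This bounds the dimension of $M_{b,k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For large $k$, let $b$ be the largest multiple of $20$ with
$a_1b^2\le k$. Then $\dim M_{b,k}\ge ck^{3/2}$ for a constant $c>0$.
This exceeds the dimension $4k-3$ of the component given by
\cite[Theorem 3.1]{Fae}.

Next, choose a sequence $b_1<b_2<\cdots$ of large multiples of $20$ with
$a_2b_{i+1}>C_{b_i}$. For $k\ge a_1b_n^2$, the components
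$M_{b_1,k},\dots,M_{b_n,k}$ have strictly increasing dimensions. So
$\MI_X(k)$ has at least $n$ irreducible components.
\end{proof}

\begin{rmk}
Every instanton $E$ in the large component of Theorem \ref{A} satisfies
$\dim\Ext^2(E,E)\ge ck^{3/2}-4k+3$. Its restriction to a very general
anticanonical K3 surface is stable, since $\HH^0(E)=\HH^1(E(-2))=0$, and
lies in a moduli space of dimension $8k-6$. So on this component the
restriction map has fibres of dimension at least $ck^{3/2}-8k$.
\end{rmk}

\begin{rmk}
The argument gives no explicit value of the first reducible charge. It
does not decide whether the new components are generically reduced, nor
whether $\MI_X(k)$ is connected. It uses the conic bundle structure in
an essential way, so it does not apply to birationally rigid threefolds
such as the quartic.
\end{rmk}

\begin{thebibliography}{BMMS12}

\bibitem[AH00]{AH}
J.~Alexander and A.~Hirschowitz.
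An asymptotic vanishing theorem for generic unions of multiple points.
\emph{Invent. Math.} 140 (2000), 303--325.

\bibitem[Bea77]{Bea}
A.~Beauville.
Vari\'et\'es de Prym et jacobiennes interm\'ediaires.
\emph{Ann. Sci. \'Ecole Norm. Sup.} 10 (1977), 309--391.

\bibitem[BMMS12]{BMMS}
M.~Bernardara, E.~Macr\`i, S.~Mehrotra and P.~Stellari.
A categorical invariant for cubic threefolds.
\emph{Adv. Math.} 229 (2012), 770--803.

\bibitem[CF26]{CF}
G.~Comaschi and D.~Faenzi.
Higher-rank instanton sheaves on Fano threefolds.
\emph{Pacific J. Math.} 344 (2026), 293--358. arXiv:2504.13505.

\bibitem[CG72]{CG}
C.~H. Clemens and P.~A. Griffiths.
The intermediate Jacobian of the cubic threefold.
\emph{Ann. of Math.} 95 (1972), 281--356.

\bibitem[Dru00]{Dru}
S.~Druel.
Espace des modules des faisceaux de rang 2 semi-stables de classes de
Chern $c_1=0$, $c_2=2$ et $c_3=0$ sur la cubique de $\p^4$.
\emph{Internat. Math. Res. Notices} (2000), 985--1004.

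\bibitem[Fae14]{Fae}
D.~Faenzi.
Even and odd instanton bundles on Fano threefolds of Picard number one.
\emph{Manuscripta Math.} 144 (2014), 199--239. arXiv:1109.3858.

\bibitem[HL97]{HL}
D.~Huybrechts and M.~Lehn.
\emph{The geometry of moduli spaces of sheaves}. Vieweg, 1997.

\bibitem[JMT18]{JMT}
M.~Jardim, D.~Markushevich and A.~S. Tikhomirov.
New divisors in the boundary of the instanton moduli space.
\emph{Mosc. Math. J.} 18 (2018), 117--148.

\bibitem[JV14]{JV}
M.~Jardim and M.~Verbitsky.
Trihyperk\"ahler reduction and instanton bundles on $\mathbb{CP}^3$.
\emph{Compos. Math.} 150 (2014), 1836--1868.

\bibitem[Kuz08]{Kuz08}
A.~Kuznetsov.
Derived categories of quadric fibrations and intersections of quadrics.
\emph{Adv. Math.} 218 (2008), 1340--1369.

\bibitem[Kuz12]{Kuz12}
A.~Kuznetsov.
Instanton bundles on Fano threefolds.
\emph{Cent. Eur. J. Math.} 10 (2012), 1198--1231.

\bibitem[LLPZ24]{LLPZ}
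C.~Li, Y.~Lin, L.~Pertusi and X.~Zhao.
Higher dimensional moduli spaces on Kuznetsov components of Fano
threefolds. arXiv:2406.09124.

\bibitem[LMS15]{LMS}
M.~Lahoz, E.~Macr\`i and P.~Stellari.
ACM bundles on cubic threefolds. arXiv:1502.02257.

\bibitem[MT01]{MT}
D.~Markushevich and A.~S. Tikhomirov.
The Abel--Jacobi map of a moduli component of vector bundles on the
cubic threefold.
\emph{J. Algebraic Geom.} 10 (2001), 37--62.

\bibitem[Sar82]{Sar}
V.~G. Sarkisov.
On conic bundle structures.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.} 46 (1982), 371--408.

\bibitem[Tik12]{Tik}
A.~S. Tikhomirov.
Moduli of mathematical instanton vector bundles with odd $c_2$ on
projective space.
\emph{Izv. Math.} 76 (2012), 991--1073.

\end{thebibliography}

\end{document}
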